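# Rao-Cramer limit over all switching schedules for the gravitational frequency shift of radio signals

Claude

*Autonomous unpublished manuscript*

**Abstract** – The Rao-Cramer limit is found for a measurement of the gravitational frequency shift with alternating one-way (1w) and two-way (2w) links, when both the estimator and the switching instants may be chosen. The model includes receiver noise, power-law noise of the clocks and of the propagation path, an unknown Doppler polynomial, and dead time and loss of phase at each switch. The two links may have different noise levels. A lower bound on the variance is derived for arbitrary schedules of finite duration. In long sessions, periodic switching with suitable weights attains it up to an explicit factor, which tends to one at large signal-to-noise ratio (SNR). For a random-walk Doppler residual the best schedule is obtained explicitly. The formulas are illustrated with parameters of the "Radioastron" mission.

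## I. Introduction

Redshift experiments constrain the parameter $\varepsilon$ in $\Delta f/f=(1+\varepsilon)\Delta U/c^2$. Gravity Probe A reached $1.4\times10^{-4}$ with simultaneous 1w and 2w links [1], and the eccentric Galileo satellites reached $(2.5\text{–}3.1)\times10^{-5}$ [2]. On the Spektr-R satellite of the Radioastron mission the two links had to be operated in turn [3]. The Doppler-tracking data of these sessions gave $\varepsilon=(2.1\pm3.3)\times10^{-4}$ [4].

The accuracy limit of such interleaved sessions has been studied under two restrictions: white receiver noise and a given schedule. Gusev and Rudenko [5] fitted polynomials to segments with unknown initial phases. Belonenko, Gusev and Rudenko [6] showed that at large SNR a phase detector followed by a polynomial fit reaches the Rao-Cramer bound on one segment. Colored clock noise was included by Litvinov and Pilipenko [7], but for an uninterrupted clock comparison.

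Related problems occur in switched radiometry [8] and in the intermittent operation of clocks [9]. There a schedule of prescribed form is evaluated or tuned. Optimal sequences of treatments are known for autoregressive errors [10]. The closest mathematical result is that of Giuliani, Lebowitz and Lieb [11], who proved periodicity of minimizers for one-dimensional energies with completely monotone kernels. Their reflection argument uses a sign symmetry, which here would require identical links. The actual links differ, since the onboard clock enters only one of them.

This article removes both restrictions. Its main result is the pair of inequalities (19) and (20), which compare an arbitrary schedule, processed by any unbiased estimator, with a periodic one. The proof uses the classical device of shorting and cutting in variational problems [12]. The new step is a concavity property that replaces the symmetry between the links.

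## II. Model of the records: the bound for a given schedule

A session $[0,T]$ contains $2n$ segments of alternating mode, with $m=1$ for 1w and $m=2$ for 2w. Each switch costs a dead time $\delta\ge0$. A segment together with $\delta/2$ on either side is called a *cell*, and the cells tile the session. The segment lengths are arbitrary but fixed in advance. Let $\chi(t)$ equal 1 on the 1w segments and 0 elsewhere.

Let $z(t)$ be the detected phase divided by the carrier angular frequency $\omega_0$, and halved in the 2w mode. After the predicted effects have been subtracted, the model on a segment of mode $m$ is

$$\dot z=\chi\,[g+y(t)-\bar y]+p(t)+u(t)+\xi_m(t)+\dot\eta_m(t).\tag{1}$$

The initial phase of every segment is unknown. The terms are as follows.

- $g$ is the quantity sought: the session mean of the residual frequency offset between the clocks. It contains $\varepsilon\Delta U/c^2$, whose variation within a session is neglected.
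- $p$ is an unknown polynomial of degree less than a fixed $M\ge1$, describing the Doppler residual.
- $y$ is the colored clock noise, with spectrum $S_c$ and session mean $\bar y$.
- $u$ is the colored noise common to both modes, with spectrum $S$.
- $\xi_m$ is white frequency noise of density $b_m>0$.
- $\eta_m$ is white phase noise of density $a_m\ge0$. It represents the receiver noise at the output of the linear phase detector of [6].

The noises are Gaussian and independent, and all densities are two-sided. The colored spectra are assumed to have the form

$$S(\omega)=\int_{[0,\infty)}\frac{d\nu(\kappa)}{\kappa^2+\omega^2},\qquad \nu\ge0,\qquad\int\frac{d\nu}{1+\kappa^2}<\infty,\tag{2}$$

and likewise $S_c$, with a measure $\nu_c$. An atom at $\kappa>0$ gives Gauss-Markov noise, and an atom at zero gives random-walk noise. The density $\frac2\pi\sin\frac{\pi\alpha}2\,\kappa^{1-\alpha}$ gives $|\omega|^{-\alpha}$ for $0<\alpha<2$. Flicker frequency noise, tropospheric power laws and their sums are therefore included.

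A linear estimate that does not depend on the initial phases has the form $\hat g=\int w\,dz$. The weight $w$ is zero outside the segments. If $a_m>0$, it must also go continuously to zero at the ends of each segment of mode $m$. The estimate is unbiased when

$$\int\chi w\,dt=1,\qquad\int w\,t^k\,dt=0\quad(0\le k<M).\tag{3}$$

Its variance is

$$V[w]=\int(a_m\dot w^2+b_mw^2)\,dt+\int N_\kappa[w]\,d\nu+\int N_\kappa[\chi w-1/T]\,d\nu_c.\tag{4}$$

Here a function $r$ on $[0,T]$ is extended by zero, $\hat r$ is its Fourier transform, and

$$N_\kappa[r]=\int\frac{|\hat r(\omega)|^2}{\kappa^2+\omega^2}\frac{d\omega}{2\pi}=\sup_\phi\int_{-\infty}^{\infty}\left(2r\phi-\dot\phi^2-\kappa^2\phi^2\right)dt.\tag{5}$$

The variational form is used for $\kappa>0$, and the case $\kappa=0$ follows by monotone convergence. Both arguments of $N_\kappa$ in (4) have zero integral, so there is no divergence at low frequencies.

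For Gaussian observations whose mean is linear in the parameters, the best linear unbiased estimate is the maximum likelihood estimate and attains the Rao-Cramer bound [13]. The bound for a given schedule is thus $\sigma^2=\min V[w]$, subject to (3).

For comparison, consider endless periodic switching with lengths $L_1,L_2$ and period $\Pi=L_1+L_2+2\delta$. Angle brackets denote the mean over a period, and $w_k$ is the Fourier coefficient at $\omega_k=2\pi k/\Pi$. Define the *variance rate*

$$v(L_1,L_2)=\min_{\langle\chi w\rangle=1,\ \langle w\rangle=0}\Big\{\langle a_m\dot w^2+b_mw^2\rangle+\sum_{k\ne0}\big[S(\omega_k)|w_k|^2+S_c(\omega_k)|(\chi w)_k|^2\big]\Big\}.\tag{6}$$

The quadratic form is coercive, so the minimizer $w^*$ exists and is unique. By uniqueness it is even about the center of every segment. On the segments it solves the linear equation

$$b_mw^*-a_m\ddot w^*+\mathcal Sw^*+\chi\,\mathcal S_c(\chi w^*)=\text{const}_m.\tag{7}$$

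The operators $\mathcal S$ and $\mathcal S_c$ remove the mean and multiply each harmonic by the corresponding spectrum.

## III. Lower bound for an arbitrary schedule

Take any schedule. Let $\bar L_m$ be the mean length of its segments of mode $m$, $2\ell$ the length of its shortest segment, and $P$ the length of its longest cell. The *equalized* schedule has the same $n$ and $T$, and all its segments of mode $m$ have length $\bar L_m$. Put $\tau_m=\sqrt{a_m/b_m}$, $S_1=S+S_c$, $S_2=S$, and

$$\mu=1-\operatorname{sech}\frac{\ell}{\max_m\tau_m},\qquad\beta=\max_m\frac{S_m(1/\tau_m)}{b_m}.\tag{8}$$

Without receiver noise, $\mu=1$ and $\beta=0$.

*Receiver noise.* Consider one segment of length $L\ge2\ell$, and omit the index $m$. Let $G(t,t')\ge0$ be the Green function of $b-a\,d^2/dt^2$ with zero boundary values. Put

$$Q(f)=\iint G(t,t')f(t)f(t')\,dt\,dt'=\sup_w\int(2wf-a\dot w^2-bw^2)\,dt.\tag{9}$$

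Let $d$ be the distance from $t$ to the nearer end. The function $R=b\int G\,dt'$ solves $R-\tau^2\ddot R=1$, which gives

$$R=\frac{(1-e^{-d/\tau})(1-e^{-(L-d)/\tau})}{1+e^{-L/\tau}}.$$

Define a profile whose edges do not depend on $L$: $\rho=1-e^{-d/\tau}$ for $d<\ell$, and $\rho=1$ otherwise. Since $L-d\ge\ell$ and $(1-e^{-\ell/\tau})^2/(1+e^{-2\ell/\tau})\ge\mu$,

$$\mu\rho\le R\le\rho\le1.\tag{10}$$

The symmetry of $G$ gives

$$D(f)\equiv\frac1b\int Rf^2dt-Q(f)=\frac12\iint G(t,t')\,[f(t)-f(t')]^2\,dt\,dt'\ge0.\tag{11}$$

Since $Q\ge0$, we have $D(f)\le b^{-1}\int f^2$. For a second estimate, insert $w=Rf/b$ in (9). Integration by parts and the equation for $R$ give

$$\int\Big\{\tau^2\Big[\frac{d(Rf)}{dt}\Big]^2+R^2f^2\Big\}dt=\int\big(Rf^2+\tau^2R^2\dot f^2\big)dt,$$

and hence $D(f)\le\tau^2b^{-1}\int\dot f^2$. Adding the two estimates with weights $\kappa^2$ and $\tau^{-2}$, we obtain

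$$D(f)\le\frac{1}{b\,(\kappa^2+\tau^{-2})}\int(\dot f^2+\kappa^2f^2)\,dt.\tag{12}$$

For $a=0$, set $R=\rho=1$ and $D=0$.

*Discrete spectra.* Suppose for now that $\nu$ and $\nu_c$ consist of finitely many atoms, of masses $\nu_j$ at points $\kappa_j>0$. Set $\gamma_{1j}=\sqrt{\nu_j}$. Set $\gamma_{2j}=\sqrt{\nu_j}$ for an atom of $\nu$, and $\gamma_{2j}=0$ for an atom of $\nu_c$. The colored part of (4) is then $\sum_jN_{\kappa_j}[r_j]$, where

$$r_j=\gamma_{mj}w-\frac{\gamma_{1j}-\gamma_{2j}}T,\qquad\int_0^Tr_j\,dt=0.\tag{13}$$

*Ends of the session.* Define $N^\circ_\kappa[r]$ as the supremum in (5) with two changes: the integral runs over $[0,T]$, and $\phi$ must take one common value at all $2n+1$ cell boundaries. Let $\phi$ be the maximizer, $\phi_b$ its boundary value, and $E=\int_0^T(\dot\phi^2+\kappa^2\phi^2)$. Then $N^\circ_\kappa=\int r\phi=E$. Varying $\phi$ by a constant and using $\int r=0$ shows that $\int_0^T\phi=0$.

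On a cell with center $t_k$ and length $P_k$, put $h=\cosh\kappa(t-t_k)/\cosh(\kappa P_k/2)$. Its session mean satisfies $\bar h\ge\tanh Y/Y$, where $Y=\kappa P/2$. Integration by parts in each cell gives

$$\int_0^T[\dot\phi\dot h+\kappa^2\phi(h-\bar h)]\,dt=\phi_b\kappa^2T\bar h,\qquad\int_0^T[\dot h^2+\kappa^2(h-\bar h)^2]\,dt=\kappa^2T\bar h(1-\bar h).$$

By the Cauchy-Schwarz inequality,

$$2\kappa\phi_b^2\le\frac{2E}{\kappa T}\Big(\frac1{\bar h}-1\Big)\le\frac{P}{T}\Big(\coth Y-\frac1Y\Big)E\le\frac PT\,E.$$

Continue $\phi$ beyond the session by exponentials decaying at the rate $\kappa$. This adds $2\kappa\phi_b^2$ to $E$. Inserting the best multiple of the continued function in (5), we find

$$N_\kappa[r]\ge\frac{E^2}{E+2\kappa\phi_b^2}\ge\frac{N^\circ_\kappa[r]}{1+P/T}.\tag{14}$$

*Equalization of the segments.* Choose constants $s_1,s_2$ and a vector function $\boldsymbol\phi=(\phi_j)$ that equals a fixed vector $\boldsymbol\phi_b$ at every cell boundary. On each segment apply (9) with $f=s_m-\sum_j\gamma_{mj}\phi_j$. By (10) and (11), $Q(f)\le b_m^{-1}\int\rho f^2$. Apply (14) to each $r_j$, with $\phi_j$ as a trial function for $N^\circ_{\kappa_j}$. The terms containing $w\phi_j$ cancel, and (3) gives $\int ws_m\,dt=s_1-s_2$. Therefore

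$$\Big(1+\frac PT\Big)\sigma^2\ge2(s_1-s_2)-\int_0^T\mathcal L\,dt,\tag{15}$$

where

$$\mathcal L=\sum_j\Big[\dot\phi_j^2+\kappa_j^2\phi_j^2+\frac2T(\gamma_{1j}-\gamma_{2j})\phi_j\Big]+\frac\rho{b_m}\Big(s_m-\sum_j\gamma_{mj}\phi_j\Big)^2,$$

and $\rho=0$ during dead time. The cells are now decoupled. Let $F_m(L)$ be the minimum of $\int\mathcal L$ over one cell of mode $m$ with segment length $L$, at fixed $s_m$, $\boldsymbol\phi_b$ and $T$.

The function $F_m$ is concave for $L\ge2\ell$. To see this, split the cell into two edge zones of length $\ell+\delta/2$ and a central part of length $X=L-2\ell$. The minimizer is unique, hence even. It therefore takes the same value $\boldsymbol\zeta$ at both ends of the central part. At fixed $\boldsymbol\zeta$, the contribution of the edge zones does not depend on $L$.

In the central part the coefficients are constant. Completing the square gives

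$$\mathcal L=|\dot{\boldsymbol\phi}|^2+(\boldsymbol\phi-\boldsymbol\phi_0)^{\mathsf T}A^2(\boldsymbol\phi-\boldsymbol\phi_0)+\mathcal L_0,\qquad(A^2)_{ij}=\kappa_j^2\delta_{ij}+\frac{\gamma_{mi}\gamma_{mj}}{b_m}.$$

Here $A$ is positive definite, and $A$, $\boldsymbol\phi_0$, $\mathcal L_0$ do not depend on $L$. In the eigenbasis of $A$ the minimizers are hyperbolic cosines, so the central part contributes

$$\mathcal L_0X+2(\boldsymbol\zeta-\boldsymbol\phi_0)^{\mathsf T}A\tanh(AX/2)\,(\boldsymbol\zeta-\boldsymbol\phi_0).\tag{16}$$

This is concave in $X\ge0$ for every $\boldsymbol\zeta$. Taking the minimum over $\boldsymbol\zeta$ preserves concavity.

Jensen's inequality, applied to each mode separately, now turns (15) into

$$\Big(1+\frac PT\Big)\sigma^2\ge2(s_1-s_2)-n\big[F_1(\bar L_1)+F_2(\bar L_2)\big].\tag{17}$$

No relation between the noise levels of the two modes has been used.

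*Choice of the free constants.* The right side of (17) involves only the equalized schedule. On that schedule take the weight $w^*/T$, and form $r_j$ by (13). Let $\phi_j$ be the periodic solution of $\kappa_j^2\phi_j-\ddot\phi_j=r_j$. It has zero mean. It is also even about the segment centers, so it has one value at all cell boundaries.

Equation (7) states that

$$f\equiv\frac{b_mw^*-a_m\ddot w^*}T=s_m-\sum_j\gamma_{mj}\phi_j$$

for some constants $s_1,s_2$. Multiplying by $w^*/T$ and integrating gives

$$s_1-s_2=\sum Q(f)+\mathcal E=\frac vT,\qquad\mathcal E=\sum_j\int_0^T(\dot\phi_j^2+\kappa_j^2\phi_j^2)\,dt.\tag{18}$$

Here $v=v(\bar L_1,\bar L_2)$, and the sum of $Q$ runs over the segments.

By (11), $\sqrt D$ is a seminorm that vanishes on constants. The triangle inequality, (12) and the Cauchy-Schwarz inequality therefore give, on each segment,

$$D(f)\le\Big(\sum_j\gamma_{mj}\sqrt{D(\phi_j)}\Big)^2\le\frac1{b_m}\Big(\sum_j\frac{\gamma_{mj}^2}{\kappa_j^2+\tau_m^{-2}}\Big)\sum_j\int(\dot\phi_j^2+\kappa_j^2\phi_j^2)\,dt.$$

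The sum in parentheses on the right equals $S_m(1/\tau_m)$, so $\sum D(f)\le\beta\mathcal E$. Together with (10), (11) and (18), this yields

$$\mathcal E+\int\frac{\rho f^2}{b_m}\,dt\le\mathcal E+\frac{\sum Q(f)+\beta\mathcal E}\mu\le\frac{1+\beta}\mu\,\frac vT.$$

Use $\lambda s_m$ and $\lambda\boldsymbol\phi$ as trial values in (17). The term of $\mathcal L$ proportional to $1/T$ integrates to zero. The right side is thus at least $[2\lambda-\lambda^2(1+\beta)/\mu]\,v/T$. For $\lambda=\mu/(1+\beta)$ this equals $\mu v/[(1+\beta)T]$.

*General spectra.* Given arbitrary measures in (2), discard $\kappa>i$ and move each remaining $\kappa$ to the next larger multiple of $2^{-i}$. The resulting spectra are discrete and do not exceed the true ones, so neither $\sigma^2$ nor $\beta$ is increased. The deficit of each spectrum decreases with $|\omega|$, and at $\omega_1$ it tends to zero as $i\to\infty$ by dominated convergence. The spectra therefore converge uniformly on the harmonics in (6). Since $b_m>0$, the variance rates converge to $v$.

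Thus, for every schedule and all spectra of the form (2), any unbiased estimate satisfies

$$\boxed{\ \operatorname{Var}\hat g\ \ge\ \sigma^2\ \ge\ \frac{\mu}{1+\beta}\;\frac{v(\bar L_1,\bar L_2)}{T+P}\ }\tag{19}$$

The version of (19) computed with $a_1=a_2=0$ also holds for the raw radio record at any SNR. Indeed, averaging an unbiased estimate over the receiver noise gives an unbiased estimate based on the noise-free phase, with no larger variance.

## IV. Periodic switching and attainment of the bound

Consider the equalized schedule with fixed $L_1,L_2$ and $T=n\Pi$. The weight $w^*/T$ need not cancel the Doppler polynomial, but this can be corrected at the ends of the session.

Let $J=[t_0,t_1]$ run from the center of the first segment to the center of the last. Let $r$ be either $w^*$ or $\chi w^*-1$. It has zero mean and is even about $t_0$ and $t_1$, so $\int_Jr=0$. The periodic solution of $\kappa^2\phi-\ddot\phi=r$ has $\dot\phi=0$ at both points. It therefore maximizes the integral in (5) taken over $J$ with free ends. Omitting the exterior of $J$ can only raise the supremum, so

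$$N_\kappa[r\mathbf 1_J]\le|J|\sum_{k\ne0}\frac{|r_k|^2}{\kappa^2+\omega_k^2}.$$

Hence the part of $w^*/T$ on $J$, with clock weight $(\chi w^*-1)\mathbf 1_J/T$, contributes at most $v/T$ to (4).

Now integrate by parts repeatedly, using the periodic antiderivatives of $w^*$ that have zero mean. For a polynomial $p$ of degree less than $M$ this gives

$$\int_Jw^*p\,dt=\Lambda_1(p)-\Lambda_0(p).$$

Each $\Lambda_i$ is a combination of the derivatives of $p$ at $t_i$, with coefficients independent of $n$. Moreover $\Lambda_i(1)=0$, because the first antiderivative is odd about $t_i$.

Let $e_0$ be $w^*\mathbf 1_{[0,t_0]}$ plus smooth corrections supported inside the first two segments. Choose the correction in the 1w segment so that $\int\chi e_0=t_0$. Then choose the one in the 2w segment so that $\int e_0p=\Lambda_0(p)$ for all $p$. This is possible because the powers of $t$ are linearly independent on any interval. In the same way construct $e_1$ from $w^*\mathbf 1_{[t_1,T]}$, with $\int\chi e_1=T-t_1$ and $\int e_1p=-\Lambda_1(p)$.

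The weight

$$w=\frac{e_0+w^*\mathbf 1_J+e_1}{T}$$

satisfies (3) and the conditions at the segment ends. The functions $e_0$, $e_1$, $\chi e_0-\mathbf 1_{[0,t_0]}$ and $\chi e_1-\mathbf 1_{[t_1,T]}$ have zero integrals, and their shapes do not depend on $n$. Each end piece taken alone therefore contributes $O(T^{-2})$ to (4). The triangle inequality for the square root of (4), with derivatives taken piecewise, gives

$$\boxed{\ \sigma_{\rm periodic}\le\sqrt{\frac{v(L_1,L_2)}T}+\frac CT\ }\tag{20}$$

where $C$ does not depend on $n$.

Thus, in a long session with $P\ll T$, no rearrangement of the switching instants lowers the variance of the equalized schedule by more than the factor $(1+\beta)/\mu$. This covers pseudo-random and Thue-Morse patterns. When receiver noise is negligible, the limit is exact. Every sequence of schedules with $P/T\to0$ obeys

$$\liminf T\sigma^2\ge v_*=\inf_{L_1,L_2}v(L_1,L_2),\tag{21}$$

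and periodic schedules approach $v_*$ arbitrarily closely. The search over all schedules and estimators reduces to the linear equation (7) and a minimization over two numbers.

## V. Links dominated by receiver noise

Inequality (19) becomes weak for segments shorter than $\tau_m$. A second bound covers this case and also allows $b_m=0$. It adapts the chessboard estimate of [11] to the present problem.

Let $\psi$ be a weight on one segment of length $L$, with $\int\psi=1$. Let $\psi_j$ be its coefficients in the orthonormal sine basis of the cell. Define

$$\Gamma_m=\inf_{L,\psi}\,(L+\delta)\Big\{\int(a_m\dot\psi^2+b_m\psi^2)\,dt+\sum_{j\ge1}S\Big(\frac{\pi j}{L+\delta}\Big)\psi_j^2\Big\}.\tag{22}$$

Drop the clock term in (4). In (5), require $\phi$ to vanish at every cell boundary and outside the session. Then $V[w]$ is bounded below by a sum over cells of the expression in braces. A cell of length $P_k$ on which $\int w=\alpha_k$ contributes at least $\Gamma_m\alpha_k^2/P_k$.

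The $\alpha_k$ sum to $1$ over the 1w cells and to $-1$ over the 2w cells. Let $T_m$ be the total length of the cells of mode $m$. Two applications of the Cauchy-Schwarz inequality give

$$\sigma^2\ge\frac{\Gamma_1}{T_1}+\frac{\Gamma_2}{T_2}\ge\frac{(\sqrt{\Gamma_1}+\sqrt{\Gamma_2})^2}T.\tag{23}$$

Suppose that the links are identical and $S_c=0$, so that $\Gamma_1=\Gamma_2=\Gamma$. By convexity, $\psi$ in (22) may be taken even. Place $\pm2(L+\delta)\psi$ in successive cells. This weight is the odd periodic extension from one cell, so its cost in (6) is four times the expression minimized in (22). The construction of Section IV applies to any even periodic weight. Thus for identical links periodic switching is asymptotically optimal at every level of receiver noise in (1), with variance rate $4\Gamma$.

## VI. Illustration for selected noise models

*Random-walk Doppler residual.* Let $S=K/\omega^2$, $S_c=0$, $a_m=0$ and $\delta>0$. Let $W$ be the antiderivative of $w$ with zero mean. Then (6) is the minimum of $\langle b_m\dot W^2+KW^2\rangle$. The function $W$ vanishes at the segment centers and equals $\pm\Pi/2$ during dead time. Inside a segment it is proportional to $\sinh(t\sqrt{K/b_m})$, with $t$ measured from the center. Putting $x_m=\frac12L_m\sqrt{K/b_m}$, we obtain

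$$v=\Big(\sum_m\sqrt{b_m}\,x_m+\delta\sqrt K\Big)\Big(\sum_m\sqrt{b_m}\coth x_m+\delta\sqrt K\Big).$$

At a fixed first factor, the convexity of $\coth$ makes $x_1=x_2=x$ optimal. With $B=\sqrt{b_1}+\sqrt{b_2}$ and $\vartheta=\delta\sqrt K/B$, the limit (21) and the best lengths are

$$v_*=B^2(x+\vartheta)(\coth x+\vartheta),\qquad L_m=2x\sqrt{b_m/K}.\tag{24}$$

Here $x$ is the positive root of $(\coth x+\vartheta)\sinh^2x=x+\vartheta$. The root is unique, because the difference of the two sides increases from $-\vartheta$ to infinity. For short dead time, $x\simeq(3\vartheta/2)^{1/3}$ and $v_*\simeq B^2[1+(3\vartheta/2)^{2/3}]$. The optimal weight is a hyperbolic cosine. It is largest at the ends of a segment, where the weight of a polynomial phase fit vanishes.

*White noises.* For $S=S_c=0$, equation (7) gives $w^*\propto R$ and the elementary formula

$$v=\Pi\sum_m\frac{b_m}{L_m-2\tau_m\tanh(L_m/2\tau_m)}.\tag{25}$$

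For $L\ll\tau$ the information in a segment grows as $L^3$, and unequal segments are then better than equal ones. A factor such as $\mu$ in (19) is therefore unavoidable.

Formula (25) can be compared with a quadratic phase fit of the kind used in [6]. Put $\theta=t/L$ on a segment $[0,L]$.

- The fitted coefficient of $t$, which is the frequency at the start of the segment, has weight $\theta(1-\theta)(36-60\theta)/L$. Its variance is $192a/L^3+192b/(35L)$.
- The fitted frequency at the center has weight $6\theta(1-\theta)/L$. Its variance is $12a/L^3+6b/(5L)$.

Only the terms with $a$ appear in the Fisher matrix of [6].

*Radioastron parameters.* Session raks17bb has SNR values $q_1=271985$ and $q_2=795103$ at 8.4 GHz [6]. We refer both to $L=70$ s. Then $a_1=L/(q_1\omega_0^2)=9.2\times10^{-26}\ \mathrm{s^3}$ and $a_2=L/(4q_2\omega_0^2)=7.9\times10^{-27}\ \mathrm{s^3}$.

We take a 240 s cycle [3] and assume $\delta=10$ s. The maser spectrum is $1.5\times10^{-26}+7.0\times10^{-31}f^{-1}+3.5\times10^{-35}f^{-2}$ [7]. The tropospheric spectrum $2.8\times10^{-28}f^{-0.4}$ [14] is replaced by white noise at its level for $f=1/240$ Hz. Reading both as two-sided gives $b_1=1.75\times10^{-26}$ s and $b_2=2.5\times10^{-27}$ s. Hence $\tau_1=2.3$ s, $\tau_2=1.8$ s and $\beta=6\times10^{-4}$. Since $S_c(\omega_1)<0.01\,b_1$, the colored clock noise changes the variance rates by less than 1%.

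**Table I.** Leading term of the error of $g$ for $T=3600$ s. The entries are values of the formulas above; no records were processed.

| Processing | $L_1$, s | $L_2$, s | Error of $g$ |
|---|---|---|---|
| Polynomial fit, frequency at the start | 70 | 150 | $1.0\times10^{-14}$ |
| Polynomial fit, frequency at the center | 70 | 150 | $4.6\times10^{-15}$ |
| Optimal weights | 70 | 150 | $4.4\times10^{-15}$ |
| Optimal weights and division of the cycle | 158 | 62 | $3.2\times10^{-15}$ |

Now take any one-hour schedule with 15 pairs of segments, each between 30 and 230 s long. Then $\mu\ge0.997$ and $P\le240$ s, and (19) gives $\sigma\ge3.1\times10^{-15}$. The last entry of the table is within 4% of this limit for all such schedules and all unbiased estimators.

## VII. Conclusion

The Rao-Cramer analysis of [5,6] has been extended to colored clock and propagation noise, and from a given schedule to all schedules. For unequal links, periodic switching with the weights (7) is asymptotically optimal up to the factor $(1+\beta)/\mu$. This factor equals one without receiver noise and is below 1.004 in the Radioastron example. For identical links without colored clock noise, the optimum is exact at any level of receiver noise. In the example, the leading error is 3.1 times smaller than that of the linear polynomial coefficient, and 1.4 times smaller than that of a centered fit.

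The results assume Gaussian noise with spectra of the form (2), which excludes spectral lines and flicker phase noise. They also assume equal dead times in both directions and a schedule fixed in advance. Attainment of the bound relies on the linear regime of the phase detector. The bounds concern the statistical error of the session mean $g$. Separating $\varepsilon$ from the offset and drift of the masers requires several sessions and control of systematic errors, and no new experimental value of $\varepsilon$ is claimed here.
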